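\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[arrow,matrix]{xy}

\title{Universal derived equivalences of posets via cones and fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\id}{id}

\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A construction of Ladkani glues two posets in two ways, and the resulting
categories of diagrams are derived equivalent for every abelian category
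of coefficients. We give a short proof of this theorem, based on the
mapping cone and its long exact sequence.

The two categories of diagrams are the two comma categories of one exact
functor. Cones and fibres pass between the complexes over them, and they
are inverse up to quasi-isomorphism because a certain $3 \times 3$ matrix
can be cut into blocks in two ways.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Ladkani07}, Ladkani called two posets $P$ and $Q$
\emph{universally derived equivalent} if, for every abelian category
$\cA$, there is a triangulated equivalence $D(\cA^P) \simeq D(\cA^Q)$
between the derived categories of diagrams. He found a construction of
such pairs which generalizes the reflections of~\cite{BGP73}. His proof
develops a calculus of ``formulas'', defines two functors point by point,
verifies case by case that their values are diagrams, and compares their
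composites with the shift through explicit homotopies. A detailed
exposition is given in~\cite{Ascenzi26}.

A more conceptual approach is due to Dyckerhoff, Jasso and
Walde~\cite{DJW}, who obtain such equivalences by gluing stable
$\infty$-categories along an exact functor. It uses limits of
$\infty$-categories and a presentation of the Grothendieck construction
as a pushout. To return to $D(\cA^P)$ one also needs a comparison
theorem, which is quoted there for Grothendieck categories $\cA$.
Reflections at a single source or sink had been treated in stable
derivators in~\cite{GS}.

In this note we prove Ladkani's theorem, for all abelian categories and
unbounded complexes, with neither of these machineries. The argument
rests on an equality between two complexes (Lemma~\ref{l:key}).

\subsection{The main construction}
Let $X$ and $Y$ be posets, and let a finite subset $Y_x \subseteq Y$ be
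given for each $x \in X$. We make two assumptions.
\begin{enumerate}
\item[(H1)]
Two distinct elements of the same $Y_x$ have no common upper bound and no
common lower bound in $Y$.
\item[(H2)]
Whenever $x \leq x'$, there is a bijection $\vphi_{xx'} : Y_x \to Y_{x'}$
with $z \leq \vphi_{xx'}(z)$ for all $z \in Y_x$.
\end{enumerate}
Let $P_+$ and $P_-$ be the set $X \sqcup Y$, ordered by the given orders
on $X$ and $Y$ together with the following relations, where $x \in X$ and
$y \in Y$:
\begin{align*}
x \leq_+ y &\iff z \leq y \text{ for some } z \in Y_x
&& \text{(in $P_+$),} \\
y \leq_- x &\iff y \leq z \text{ for some } z \in Y_x
&& \text{(in $P_-$).}
\end{align*}
Both orders are transitive by~(H2).

\begin{theorem}[{Ladkani~\cite[Theorem~1.1]{Ladkani07}}] \label{t:main}
The posets $P_+$ and $P_-$ are universally derived equivalent.
\end{theorem}

In~\cite{Ladkani07} the posets $X$ and $Y$ are finite, but we only need
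the sets $Y_x$ to be finite. The proof applies unchanged to the bounded,
bounded above and bounded below derived categories.

When each $Y_x$ is a point, the data amount to an order preserving map
$X \to Y$. When $X$ is a point, one gets a generalized BGP reflection. In
general, the sets $Y_x$ may be permuted along cycles in $X$.

\begin{example}
Let $X = \bZ/4$ and $Y = \bZ/8$, where each even class lies below its two
neighbours, and let $Y_x$ be the preimage of $x$ under reduction
modulo~$4$. Then (H1) and (H2) hold, but there is no order preserving map
$s : X \to Y$ with $s(x) \in Y_x$ for all $x$, since it would satisfy
$s(x+1) = s(x)+1$. So these data are not of the form considered
in~\cite[Theorem~2.3]{DJW}, where $Y_x$ consists of the values at $x$ of
order preserving maps defined on its connected component. They need no
special treatment below.
\end{example}

\subsection{Comma categories}
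Let $T : \cN \to \cM$ be an exact functor between abelian categories.
Its two \emph{comma categories} are
\[
\cE_+ = \{ (M,N,f) \,:\, f : M \to TN \}, \qquad
\cE_- = \{ (L,N,g) \,:\, g : TN \to L \},
\]
where $M, L \in \cM$ and $N \in \cN$. A morphism is a pair $(\mu,\nu)$ of
morphisms in $\cM$ and $\cN$ making the evident square commute. Since $T$
is exact, $\cE_+$ and $\cE_-$ are abelian, with kernels and cokernels
formed in each component.

\begin{theorem} \label{t:comma}
There is a triangulated equivalence $D(\cE_+) \simeq D(\cE_-)$.
\end{theorem}

We prove this in Section~\ref{s:comma}. In Section~\ref{s:posets} we
deduce Theorem~\ref{t:main} by identifying $\cA^{P_\pm}$ with $\cE_\pm$
for the functor $(TN)_x = \bigoplus_{z \in Y_x} N_z$.

This division into two steps, and the use of $T$, follow~\cite{DJW};
Theorem~\ref{t:comma} is the abelian counterpart of the lemma in
Section~1 of that paper. For the posets $P_\pm$, our functors and natural
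transformations are those of~\cite[Section~4]{Ladkani07}, up to shifts
and signs. Cones also relate the two comma categories
in~\cite[Lemma~3.1]{ChenLe}, over a triangulated category and modulo
certain ideals, and they give reflection functors for $C^*$-algebras
in~\cite{Hashimoto26}. Lemma~\ref{l:key} is a chain level form of the
familiar fact that fibre and cofibre sequences of complexes coincide, and
our use of it imitates the criterion for a Quillen
equivalence~\cite[Section~1.3]{Hovey99}.

The simplification comes from working with actual complexes over
$\cE_\pm$. There cones are functorial, so no enhancement is needed, and
the identification with complexes of diagrams is an isomorphism of
ordinary categories. A cone formed in $\cA^X$ is a complex of diagrams by
construction, which removes the case analysis. Finally,
Lemma~\ref{l:key} gives both comparison maps at once, with no need to
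contract either composite.

\section{Complexes of diagrams}

\subsection{Diagrams}
For a poset $P$ and an abelian category $\cA$, we write $\cA^P$ for the
category of functors $P \to \cA$. A diagram $M \in \cA^P$ has values
$M_p$ and \emph{restriction maps} $r_{pp'} : M_p \to M_{p'}$ for
$p \leq p'$. The category $\cA^P$ is abelian, and exactness in it is
tested at each point.

\subsection{Complexes and cones}
Let $C(\cB)$ be the category of cochain complexes over an abelian
category $\cB$. The shift $K[1]$ has terms $K^{n+1}$ and differential
$-d$. In matrices, which act on columns, $d$ always denotes the
differential of the unshifted complex. The \emph{cone} of a chain map
$f : M \to W$ and the \emph{fibre} of a chain map $g : W \to L$ are
\begin{align*}
\Cone f &= M[1] \oplus W
&& \text{with differential }
\begin{pmatrix} -d & 0 \\ f & d \end{pmatrix}, \\
\Fib g &= W \oplus L[-1]
&& \text{with differential }
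\begin{pmatrix} d & 0 \\ -g & -d \end{pmatrix}.
\end{align*}
Thus $\Fib g = (\Cone g)[-1]$. The inclusion $i_f : W \to \Cone f$ and
the projection $p_g : \Fib g \to W$ are chain maps. A morphism of arrows,
that is, a commutative square, induces diagonal maps on cones and on
fibres.

We use two standard consequences of the long exact sequence of a
cone~\cite[Section~1.5]{Weibel94}, the second of them by the Five Lemma.
\begin{enumerate}
\item[(C1)]
A chain map is a quasi-isomorphism if and only if its cone is acyclic.
\item[(C2)]
If both components of a morphism of arrows are quasi-isomorphisms, then
so are the induced maps on cones and on fibres.
\end{enumerate}

\subsection{Derived categories}
The category $D(\cB)$ is the localization of $C(\cB)$ at the
quasi-isomorphisms. Hence functors between categories of complexes that
preserve quasi-isomorphisms descend to the derived categories, and so do
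natural transformations between such functors. A triangle in $D(\cB)$ is
distinguished if it is isomorphic, for some chain map $u : K \to K'$, to
the standard triangle $K \to K' \to \Cone u \to K[1]$.

\section{Comma categories} \label{s:comma}

\subsection{Two ways to cut a matrix}

\begin{lemma} \label{l:key}
Let $M \xrightarrow{f} W \xrightarrow{g} L$ be chain maps, let $h$ be a
family of morphisms $M^n \to L^{n-1}$, and consider the graded maps
\[
\alpha = \begin{pmatrix} h & g \end{pmatrix} : \Cone f \to L,
\qquad
\beta = \begin{pmatrix} f \\ -h \end{pmatrix} : M \to \Fib g .
\]
If one of them is a chain map, then so is the other, and
\[
\Cone \alpha = (\Cone \beta)[1].
\]
In particular, if one of them is an identity, the other is a
quasi-isomorphism.
\end{lemma}
\begin{proof}
Each of $\alpha$, $\beta$ is a chain map exactly when $gf = dh + hd$. In
that case $\Cone \alpha$ and $(\Cone \beta)[1]$ both have underlying
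graded object $M[2] \oplus W[1] \oplus L$, and their differentials are
\[
\left( \begin{array}{cc|c}
d & 0 & 0 \\ -f & -d & 0 \\ \hline h & g & d
\end{array} \right)
\qquad \text{and} \qquad
\left( \begin{array}{c|cc}
d & 0 & 0 \\ \hline -f & -d & 0 \\ h & g & d
\end{array} \right)
\]
respectively. The last assertion follows from~(C1).
\end{proof}

\subsection{The reflection functors}
A complex over $\cE_+$ is a triple $(M,N,f)$ in which $M$ and $N$ are
complexes and $f : M \to TN$ is a chain map, and similarly for $\cE_-$.
Shifts, cones and cohomology are formed in each component. In particular,
$(\mu,\nu)$ is a quasi-isomorphism if and only if $\mu$ and $\nu$ are.
Define functors
\begin{align*}
R^+ &: C(\cE_+) \to C(\cE_-), & R^+(M,N,f) &= (\Cone f,\, N,\, i_f), \\
R^- &: C(\cE_-) \to C(\cE_+), & R^-(L,N,g) &= (\Fib g,\, N,\, p_g).
\end{align*}
They preserve quasi-isomorphisms, by~(C2) and the exactness of $T$.

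\begin{prop} \label{p:inverse}
There are natural quasi-isomorphisms $\eta : \id \to R^- R^+$ and
$\eps : R^+ R^- \to \id$.
\end{prop}
\begin{proof}
We apply Lemma~\ref{l:key} twice, with $W = TN$.

Given $(M,N,f)$, take $L = \Cone f$ and $g = i_f$, and let $h$ be the
inclusion of the summand $M[1]$ of $L$. Then $\alpha = \id$, so
$\beta : M \to \Fib i_f$ is a quasi-isomorphism. Since
$p_{i_f} \beta = f$, the pair $\eta = (\beta, \id_N)$ is a
quasi-isomorphism $(M,N,f) \to R^- R^+ (M,N,f)$.

Given $(L,N,g)$, take $M = \Fib g$ and $f = p_g$, and let $-h$ be the
projection onto the summand $L[-1]$ of $M$. Then $\beta = \id$, so
$\alpha : \Cone p_g \to L$ is a quasi-isomorphism. Since
$\alpha i_{p_g} = g$, the pair $\eps = (\alpha, \id_N)$ is a
quasi-isomorphism $R^+ R^- (L,N,g) \to (L,N,g)$.

Both are natural, because $f$, $g$ and $h$ are natural in the given
triple.
\end{proof}

\subsection{Proof of Theorem~\ref{t:comma}}
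By Proposition~\ref{p:inverse}, $R^+$ and $R^-$ induce quasi-inverse
equivalences between $D(\cE_+)$ and $D(\cE_-)$, which are then
automatically additive. It remains to see that $R^+$ respects triangles.
This is the usual fact that the two iterated cones of a commutative
square agree, and we record the signs.

Let $u = (\mu,\nu)$ be a chain map from $K = (M,N,f)$ to
$K' = (M',N',f')$. Both $R^+(\Cone u)$ and $\Cone(R^+ u)$ have
$\cN$-component $\Cone \nu$. After reordering the summands, both have
$\cM$-component $M[2] \oplus M'[1] \oplus TN[1] \oplus TN'$, and the
structure map is the inclusion of the last two summands. The
differentials are
\[
\begin{pmatrix}
d & 0 & 0 & 0 \\
\mp \mu & -d & 0 & 0 \\
\pm f & 0 & -d & 0 \\
0 & f' & T\nu & d
\end{pmatrix},
\]
with the upper signs for $R^+(\Cone u)$ and the lower signs for
$\Cone(R^+ u)$. So changing the sign on $M[2]$ gives an isomorphism
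$\theta_u : R^+(\Cone u) \to \Cone(R^+ u)$, natural in $u$. For the arrow
$0 \to K'$ it is the identity, and for the arrow $K \to 0$ it is a
natural isomorphism $\sigma_K : R^+(K[1]) \to (R^+ K)[1]$. Naturality
along $(0 \to K') \to (K \to K') \to (K \to 0)$ gives the commutative
diagram
\[
\xymatrix{
R^+ K \ar[r]^{R^+ u} \ar@{=}[d] & R^+ K' \ar[r] \ar@{=}[d] &
R^+(\Cone u) \ar[r] \ar[d]^{\theta_u} & R^+(K[1]) \ar[d]^{\sigma_K} \\
R^+ K \ar[r]^{R^+ u} & R^+ K' \ar[r] &
\Cone(R^+ u) \ar[r] & (R^+ K)[1].
}
\]
Hence $(R^+,\sigma)$ induces a triangulated functor. \qed

\section{Application to posets} \label{s:posets}

\subsection{The gluing functor}
Assume (H1) and (H2), and fix an abelian category $\cA$. For $x \leq x'$
and $z \in Y_x$, the element $\vphi_{xx'}(z)$ is the only element of
$Y_{x'}$ above $z$, by~(H1). Therefore $\vphi_{xx} = \id$, and
$\vphi_{x'x''} \vphi_{xx'} = \vphi_{xx''}$ for $x \leq x' \leq x''$. So
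we obtain an exact functor
\[
T : \cA^Y \to \cA^X, \qquad (TN)_x = \bigoplus_{z \in Y_x} N_z ,
\]
where the restriction map $(TN)_x \to (TN)_{x'}$ sends the summand $N_z$
to the summand $N_{z'}$, $z' = \vphi_{xx'}(z)$, by $r_{zz'}$. Let
$\cE_\pm$ be the comma categories of this functor.

\begin{lemma} \label{l:glue}
There are isomorphisms of categories $\cA^{P_+} \cong \cE_+$ and
$\cA^{P_-} \cong \cE_-$.
\end{lemma}
\begin{proof}
A diagram over $P_+$ consists of diagrams $M \in \cA^X$ and
$N \in \cA^Y$ and maps $s_{xy} : M_x \to N_y$ for $x \leq_+ y$, such that
\begin{align}
s_{xy'} &= r_{yy'} s_{xy} && \text{for } x \leq_+ y \leq y',
\label{e:Y} \\
s_{xy} &= s_{x'y} r_{xx'} && \text{for } x \leq x' \leq_+ y.
\label{e:X}
\end{align}
By~(H1), each $y$ with $x \leq_+ y$ lies above exactly one $z \in Y_x$.
Hence the solutions of~\eqref{e:Y} are obtained by choosing the maps
$s_{xz}$, $z \in Y_x$, freely and setting $s_{xy} = r_{zy} s_{xz}$. In
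other words, they correspond to families of maps
$f_x = (s_{xz})_{z \in Y_x} : M_x \to (TN)_x$.

Given~\eqref{e:Y}, it suffices to impose~\eqref{e:X} for
$y = z' \in Y_{x'}$, as the other cases follow by composing with
$r_{z'y}$. With $z = \vphi_{xx'}^{-1}(z')$, it then reads
\[
r_{zz'} s_{xz} = s_{x'z'} r_{xx'} .
\]
This is the $z'$-component of the equation $r_{xx'} f_x = f_{x'} r_{xx'}$.
So~\eqref{e:X} says precisely that $f : M \to TN$ is a morphism in
$\cA^X$.

Likewise, morphisms $\mu : M \to M'$ and $\nu : N \to N'$ satisfy
$\nu_y s_{xy} = s'_{xy} \mu_x$ for all $x \leq_+ y$ if and only if they
do so for $y \in Y_x$, that is, if and only if $(T\nu) f = f' \mu$. This
proves the first isomorphism.

For the second, replace $X$, $Y$ and $\cA$ by their opposites and each
$\vphi_{xx'}$ by its inverse. This preserves (H1) and (H2), and it turns
$T$ into $T^{op}$, because finite direct sums are also products. The
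first isomorphism for the new data is
$(\cA^{P_-})^{op} \cong (\cE_-)^{op}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
For any abelian category $\cA$, Lemma~\ref{l:glue} and
Theorem~\ref{t:comma} give triangulated equivalences
\[
D(\cA^{P_+}) \simeq D(\cE_+) \simeq D(\cE_-) \simeq D(\cA^{P_-}).
\]
Since $R^+$ and $R^-$ preserve boundedness on either side, the same
argument applies to $D^b$, $D^+$ and $D^-$. \qed

\end{document}
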